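\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,enumitem}
\usepackage[a4paper,hmargin=24mm,vmargin=22mm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=2em}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Conventions}

\newcommand{\HH}{\mathrm{HH}}
\newcommand{\BB}{\mathbb B}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}

\title[Stable invariance of Hochschild operations]
{A short proof of the stable invariance of Hochschild operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

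\begin{document}

\begin{abstract}
Pan has shown that a stable equivalence of Morita type over a
commutative ring preserves Hochschild homology and cohomology in
positive degrees, including the cup product, the Gerstenhaber bracket
and the restricted power. We give a short proof of the full statement.
The isomorphism in cohomology follows from the interchange law for
tensor products, and one coboundary formula treats all the operations
together. The same formula shows that the restricted power is well
defined on classes of positive degree. Only resolutions and Hochschild
cochains are used, and the bimodules need not be finitely generated.
\end{abstract}

\maketitle

\section{Introduction}

Fix a commutative ring $R$ and two $R$-algebras $A$ and $B$. The
Hochschild cohomologies of $A$ and $B$ act on an $A$-$B$-bimodule $M$
from opposite sides. When $M$ is invertible modulo projective
bimodules, these two actions match the classes of positive degree.
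The purpose of this note is to prove this directly, and to show that
the matching respects the operations defined by insertion of cochains.

\begin{convention}
Algebras are associative and unital, $R$ acts centrally on every
bimodule, and $\otimes$ means $\otimes_R$. Nothing is assumed to be
Noetherian, finitely generated or flat over $R$. An $A$-$B$-bimodule is
\emph{side-projective} if it is projective as a left $A$-module and as
a right $B$-module. It is \emph{relatively projective} if it is a
direct summand of $A\otimes V\otimes B$ for some $R$-module $V$. The
groups $\HH^n_R(A)$ and $\HH_n^R(A)$ are those of the Hochschild
complexes over $R$, and $A^e=A\otimes A^{\mathrm{op}}$.
\end{convention}

For bimodule maps, write $u\equiv u'$ if $u-u'$ factors through a
relatively projective bimodule. We denote composition by a dot. The
hypothesis is that there are side-projective bimodules ${}_AM_B$,
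${}_BN_A$ and bimodule maps
\begin{equation}
\begin{gathered}
 A\xrightarrow{\ \iota_A\ }M\otimes_BN\xrightarrow{\ \pi_A\ }A,
 \qquad
 B\xrightarrow{\ \iota_B\ }N\otimes_AM\xrightarrow{\ \pi_B\ }B,\\
 \pi_A\cdot\iota_A\equiv1,\qquad \iota_A\cdot\pi_A\equiv1,\qquad
 \pi_B\cdot\iota_B\equiv1,\qquad \iota_B\cdot\pi_B\equiv1.
\end{gathered}
\tag{ST}\label{eq:ST}
\end{equation}
In other words, $M\otimes_BN\simeq A$ and $N\otimes_AM\simeq B$ in the
additive quotients by relatively projective bimodules. Every stable
equivalence of Morita type provides such data.

\begin{theorem}[{Pan \cite[Theorems~4.1 and~4.5]{Pan}}]\label{thm:main}
Assume \eqref{eq:ST}.
\begin{enumerate}
\item For every $n>0$ there is an isomorphism of $R$-modules
\[
 \phi:\HH^n_R(A)\longrightarrow\HH^n_R(B),\qquad
 \phi(\alpha)=\pi_B\cdot(N\otimes_A\alpha\otimes_AM)\cdot\iota_B .
\]
It is characterized by the equation
$\alpha\otimes_AM=M\otimes_B\phi(\alpha)$.
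\item The map $\phi$ preserves cup products and Gerstenhaber brackets.
If $R$ is an $\mathbb F_p$-algebra, then
$\phi(\alpha^{[p]})=\phi(\alpha)^{[p]}$ for every class $\alpha$ of odd
degree, that is, of even shifted degree.
\item For every $n>0$ one has $\HH_n^R(A)\simeq\HH_n^R(B)$. If
\eqref{eq:ST} holds modulo ordinary projective bimodules, then also
$\Tor_n^{A^e}(A,A)\simeq\Tor_n^{B^e}(B,B)$.
\end{enumerate}
\end{theorem}

In \cite{Pan} the bimodules are also finitely generated on each side;
we shall not need this. The results of that paper on singular
cochains, BV operators, deformations and other invariants are not
considered here.

\subsection{Earlier results}

For finite-dimensional algebras over a field, the assertion on homology
is due to Liu and Xi \cite{LiuXi}. Xi \cite{Xi} compared the cohomology
groups for equivalences of adjoint type, and Pan and Zhou
\cite{PanZhou} compared the stable cohomology rings without that
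restriction; see \cite[Proposition~3.10]{Pan} for a correction to their
argument. Briggs and Rubio y Degrassi \cite{BR} obtained the bracket
and the restricted power for self-injective algebras by passing to
singularity categories. The only earlier proof of
Theorem~\ref{thm:main} that we know is Pan's.

The equation $\alpha\otimes_AM=M\otimes_B\beta$ is the one that defines
Linckelmann's $M$-stable classes for symmetric algebras \cite{Lin}.
The plan of matching classes by this equation and lifting them to a
triangular algebra comes from Keller \cite{Keller}. It is followed in
\cite{BR} and \cite{Pan}, and we follow it as well. What we change is
the proof of each step.

\subsection{The simplification}

The obstacle in (1) is that a map factoring through a projective
annihilates positive Ext when composed at the source, but need not do
so at the target. Pan overcomes this by showing that
$N\otimes_A\alpha\otimes_AM$ is supported on the regular summand $B$.
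That argument lifts \eqref{eq:ST} to direct-sum decompositions,
expands both composites of the two-sided tensor functors, proves that
these functors are injective on the relevant Ext groups, and deduces
that the class commutes with an idempotent. A second injectivity
argument then gives the equation in (1).

We need none of these steps. The interchange law moves every error term
to the source, where it vanishes. This gives the identity
\[
 (M\otimes_BN)\otimes_A\alpha=\alpha\otimes_A(M\otimes_BN)
\]
in one line (Lemma~\ref{lem:commute}), and (1) follows on substituting
it into the formula for $\phi$. The device is of the same kind as the
Eckmann--Hilton argument for cup products \cite{SA}.

For (2), Pan constructs the long exact sequence of a triangular algebra
from three induction functors and compares two bar resolutions of that
algebra. The restricted power is taken from
\cite[Theorem~2 and Appendix~A]{BR}, where operads are used to show
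that it is well defined. Here a single formula \eqref{eq:formula}
replaces all of this, and the cohomology of the triangular algebra is
never computed. The case $A=B=M$ of our argument is the
well-definedness statement. For (3) we claim nothing new: we include
the usual cyclic argument, as in \cite[Lemma~3.2]{Pan}, to make the
proof complete.

Section~\ref{sec:tensor} fixes the notation and records two rules of
calculation. Section~\ref{sec:groups} proves (1) and (3), and
Section~\ref{sec:operations} proves (2).

\section{Tensor products and extension groups}\label{sec:tensor}

From now on, juxtaposition denotes the tensor product over the
intervening algebra. Thus $MN=M\otimes_BN$ and $AM=M=MB$. A product of
side-projective bimodules is again side-projective.

\subsection{Ordinary and relative resolutions}

This section and the next are valid in two conventions. In the
\emph{relative} one, ``projective'' means relatively projective, and a
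resolution $L\to Y$ is a nonnegative chain complex of projectives whose
augmented complex is contractible over $R$. In the \emph{ordinary} one,
the projectives are the summands of the bimodules $A\otimes V\otimes B$
with $V$ free, and the augmented complex is only required to be exact.
The symbol $\equiv$ and the hypothesis \eqref{eq:ST} refer to the
chosen projectives.

In both conventions resolutions exist, and a bimodule map lifts to
resolutions uniquely up to homotopy; see \cite{Hoch} for the relative
case. We put $\Ext^n(Y,Y')=H^n\Hom(L,Y')$, using bimodule maps, and
$\HH^n(A)=\Ext^n(A,A)$. In the relative convention the bar resolution
gives $\HH^n(A)=\HH^n_R(A)$. The dot also denotes the Yoneda product,
and juxtaposition is performed before the dot.

\begin{lemma}\label{lem:tensor}
Tensoring on either side with a side-projective bimodule preserves
projectives, resolutions and the relation $\equiv$.
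\end{lemma}

\begin{proof}
Let ${}_AX_B$ be a summand of $A^{(I)}$ on the left and of $B^{(J)}$ on
the right. For any algebra $C$, the bimodule
$X(B\otimes V\otimes C)=X\otimes V\otimes C$ is a summand of
$A\otimes V^{(I)}\otimes C$. Hence projectives and $\equiv$ are
preserved. If $K$ is a complex of left $B$-modules, then $XK$ is a
summand of $K^{(J)}$ as a complex of $R$-modules. It is therefore
exact, or contractible over $R$, whenever $K$ is. The other side is
symmetric.
\end{proof}

\subsection{Two rules of calculation}

Let $\xi\in\Ext^n(Y,Y')$ be represented by $c:L_n\to Y'$, and let $X$
be side-projective. We define $X\xi\in\Ext^n(XY,XY')$ as the class of
$1\otimes c$ on the resolution $XL$, and we define $\xi X$ in the same
way. These constructions are $R$-linear, associative and unital. They
respect Yoneda products, since they respect composition of chain maps.

The first rule is the \emph{interchange law}. For a map $u:X\to X'$ of
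side-projective bimodules,
\begin{equation}\label{eq:interchange}
 uY'\cdot X\xi=X'\xi\cdot uY,
 \qquad
 Y'u\cdot\xi X=\xi X'\cdot Yu,
\end{equation}
whenever the tensor products are defined. Indeed,
$u\otimes1:XL\to X'L$ lifts $uY$, so both sides of the first equation
are represented by $u\otimes c$. Both sides of the second are
represented by $c\otimes u$.

The second rule is \emph{cancellation at the source}. For an
endomorphism $e$ of $Y$,
\begin{equation}\label{eq:source}
 \xi\cdot e=\xi\qquad\text{if } e\equiv1 \text{ and } n>0.
\end{equation}
It holds because $\Ext^n(Q,Y')=0$ for every projective $Q$.

\section{Homology and cohomology in positive degrees}\label{sec:groups}

Throughout this section we assume \eqref{eq:ST} and take $n>0$.

\subsection{Hochschild homology}

For an $A$-bimodule $Y$, put $Y_\natural=Y/[A,Y]=A\otimes_{A^e}Y$ and
$H_n(A;Y)=H_n(L_\natural)$, where $L\to Y$ is a resolution. Then
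$H_n(A;A)$ is $\HH_n^R(A)$ in the relative convention and
$\Tor_n^{A^e}(A,A)$ in the ordinary one.

\begin{proposition}\label{prop:homology}
There is an isomorphism $H_n(A;A)\simeq H_n(B;B)$.
\end{proposition}

\begin{proof}
The additive functors $H_n(A;-)$ and $H_n(B;-)$ vanish on projectives,
so they send $\iota_A$ and $\iota_B$ to isomorphisms. Let $L\to M$ be a
resolution. By Lemma~\ref{lem:tensor}, $LN$ resolves $MN$ and $NL$
resolves $NM$. Exchanging the factors gives
$(LN)_\natural\simeq(NL)_\natural$, since both complexes are the
quotient of $L\otimes N$ by the relations $xb\otimes y=x\otimes by$ and
$ax\otimes y=x\otimes ya$. Thus
\[
 H_n(A;A)\simeq H_n(A;MN)\simeq H_n(B;NM)\simeq H_n(B;B).\qedhere
\]
\end{proof}

\subsection{Hochschild cohomology}

\begin{lemma}\label{lem:commute}
For $\alpha\in\HH^n(A)$ and $\beta\in\HH^n(B)$ one has
$MN\alpha=\alpha MN$ and $NM\beta=\beta NM$.
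\end{lemma}

\begin{proof}
Rule \eqref{eq:source} gives the outer equalities, and
\eqref{eq:interchange} with $u=\iota_A$ gives the inner ones, in
\[
 MN\alpha=MN\alpha\cdot\iota_A\cdot\pi_A
 =\iota_A\cdot\alpha\cdot\pi_A
 =\alpha MN\cdot\iota_A\cdot\pi_A=\alpha MN .
\]
For $\beta$, use $\iota_B$ and $\pi_B$.
\end{proof}

\begin{proposition}\label{prop:cohomology}
For $\alpha\in\HH^n(A)$ and $\beta\in\HH^n(B)$ the following are
equivalent:
\[
 \textup{(a)}\ \ \alpha M=M\beta,\qquad
 \textup{(b)}\ \ \beta=\pi_B\cdot N\alpha M\cdot\iota_B,\qquad
 \textup{(c)}\ \ \alpha=\pi_A\cdot M\beta N\cdot\iota_A .
\]
Hence \textup{(b)} and \textup{(c)} define mutually inverse $R$-linear
maps between $\HH^n(A)$ and $\HH^n(B)$.
\end{proposition}

\begin{proof}
If (a) holds, then \eqref{eq:interchange} and \eqref{eq:source} give
\begin{align*}
 \pi_B\cdot N\alpha M\cdot\iota_B
 &=\pi_B\cdot NM\beta\cdot\iota_B=\beta\cdot\pi_B\cdot\iota_B=\beta,\\
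 \pi_A\cdot M\beta N\cdot\iota_A
 &=\pi_A\cdot\alpha MN\cdot\iota_A=\alpha\cdot\pi_A\cdot\iota_A=\alpha.
\end{align*}
Conversely, (b) and (c) give respectively
\begin{align*}
 M\beta&=M\pi_B\cdot MN\alpha M\cdot M\iota_B
 =M\pi_B\cdot\alpha MNM\cdot M\iota_B
 =\alpha M\cdot M(\pi_B\cdot\iota_B)=\alpha M,\\
 \alpha M&=\pi_AM\cdot M\beta NM\cdot\iota_AM
 =\pi_AM\cdot MNM\beta\cdot\iota_AM
 =M\beta\cdot(\pi_A\cdot\iota_A)M=M\beta.
\end{align*}
In each line the second equality is Lemma~\ref{lem:commute}. The third
is \eqref{eq:interchange}, with $(\xi,u)=(\alpha M,\pi_B)$ or
$(M\beta,\pi_A)$. The last is \eqref{eq:source}, which applies by
Lemma~\ref{lem:tensor}.
\end{proof}

\begin{remark}
The support property on which Pan's proof rests is now a consequence:
by (a) and the proof of Lemma~\ref{lem:commute}, one has
$N\alpha M=NM\phi(\alpha)=\iota_B\cdot\phi(\alpha)\cdot\pi_B$.
Condition (a) also shows that $\phi$ depends only on $M$, and that it
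preserves Yoneda products in either convention.
\end{remark}

\section{The bracket and the restricted power}\label{sec:operations}

We now use the relative convention. For an algebra $D$ and $n>0$, put
$C^n(D)=\Hom_R(D^{\otimes n},D)$, and let $\mu\in C^2(D)$ be the
multiplication. For $f\in C^n(D)$ and $f'\in C^{n'}(D)$, let
$f\circ_kf'$ be the insertion of $f'$ into the $k$th argument of $f$.
With the signs of \cite{Ger},
\[
 f\circ f'=\sum_{k=1}^n(-1)^{(n'-1)(k-1)}f\circ_kf',\qquad
 [f,f']=f\circ f'-(-1)^{(n-1)(n'-1)}f'\circ f .
\]
The differential, the cup product and the restricted power are
\[
 df=(-1)^{n-1}[\mu,f],\qquad
 f\smile f'=(\mu\circ_2f')\circ_1f,\qquad
 f^{[p]}=(\cdots(f\circ f)\circ\cdots)\circ f\quad(p\text{ factors}).
\]

By an \emph{operation} we mean a homogeneous $R$-linear combination
$\Phi(f_1,\dots,f_s)$ of iterated insertions of $\mu$ and of variables
$f_l$ of fixed positive degrees, which sends cocycles to a cocycle for
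every $R$-algebra. Variables may be repeated, so $\Phi$ need not be
additive. Its degree is positive. We do not assume that $\Phi$ passes
to cohomology. The following statement does not use \eqref{eq:ST}.

\begin{theorem}\label{thm:operations}
Let ${}_AM_B$ be side-projective and let $\Phi$ be an operation. If
$f_l$ and $g_l$ are cocycles of $A$ and $B$ of the prescribed degrees,
and $[f_l]M=M[g_l]$ for $1\leq l\leq s$, then
\[
 [\Phi(f_1,\dots,f_s)]M=M[\Phi(g_1,\dots,g_s)].
\]
In particular, on taking $A=B=M$, every operation is well defined on
cohomology classes.
\end{theorem}

\subsection{Operations on cocycles}

The next lemma is standard. We recall its proof by coderivations
\cite{Sta}; for the power, see also \cite{Zim}.

\begin{lemma}\label{lem:examples}
The cup product and the bracket are operations. If $R$ is an
$\mathbb F_p$-algebra, then so is $f\mapsto f^{[p]}$ in each odd degree.
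\end{lemma}

\begin{proof}
For the cup product, use
$d(f\smile f')=df\smile f'+(-1)^nf\smile df'$.
Give $\bigoplus_{r>0}D^{\otimes r}$ the grading by length and the
deconcatenation coproduct $\Delta$, and let $\pr$ be its projection
onto $D$. A graded coderivation $\delta$ is determined by $\pr\delta$.
The one corresponding to $f\in C^n(D)$ has degree $1-n$ and is given on
$D^{\otimes r}$ by
\[
 \hat f=\sum_{k=0}^{r-n}(-1)^{(n-1)k}\,
        1^{\otimes k}\otimes f\otimes1^{\otimes(r-n-k)},
\]
with no further signs. Since $f\circ f'=\pr\hat f\hat f'$, the bracket
corresponds to the graded commutator of coderivations. Thus $f$ is a
cocycle exactly when $[\hat\mu,\hat f]=0$, and this condition is closed
under commutators.

If $n$ is odd, then $\hat f$ has even degree, and the two summands in
$\Delta\hat f=(\hat f\otimes1+1\otimes\hat f)\Delta$ commute. In
characteristic $p$ the binomial theorem shows that $\hat f^{\,p}$ is a
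coderivation. It corresponds to $\pr\hat f^{\,p}=f^{[p]}$, and it
commutes with $\hat\mu$ if $\hat f$ does.
\end{proof}

\subsection{Joining two cocycles along a bimodule}

Put $W_n=\bigoplus_{i+j=n-1}A^{\otimes i}\otimes M\otimes B^{\otimes j}$.
A \emph{triple} $F=(f,h,g)$ of degree $n>0$ consists of $R$-linear maps
\[
 f:A^{\otimes n}\to A,\qquad h:W_n\to M,\qquad g:B^{\otimes n}\to B .
\]
We call $f$ and $g$ its \emph{corners}. We regard $F$ as a cochain of
the algebra $T=\left(\begin{smallmatrix}A&M\\0&B\end{smallmatrix}\right)
=A\oplus M\oplus B$ by letting it vanish on the remaining summands of
$T^{\otimes n}$.

The patterns $A\cdots A$, $A\cdots AMB\cdots B$ and $B\cdots B$ each
keep their form when a letter $A$, $M$ or $B$ is replaced by a pattern
of the first, second or third form, respectively. Hence $F\circ_kF'$ is
a triple, with corners $f\circ_kf'$ and $g\circ_kg'$. The
multiplication of $T$ is a triple whose corners are the multiplications
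of $A$ and $B$. In particular, $dF$ is a triple with corners $df$ and
$dg$.

The next lemma is the cochain form of exactness at one place in the
long exact sequence of $T$; compare \cite[Theorem~1]{GG} and
\cite[Proposition~6.7]{CMRS}. We prove it without that sequence.

\begin{lemma}\label{lem:join}
Cocycles $f\in C^n(A)$ and $g\in C^n(B)$, with $n>0$, satisfy
$[f]M=M[g]$ if and only if some triple $(f,h,g)$ is a cocycle.
\end{lemma}

\begin{proof}
Let $\epsilon:\BB_A\to A$ and $\epsilon:\BB_B\to B$ be the bar
resolutions. Each augmentation is a homotopy equivalence of left
modules and also of right modules. Therefore $P=\BB_AM\BB_B\to M$ is a
homotopy equivalence over $R$. Its terms are
$P_k=A\otimes W_{k+1}\otimes B$, so it is a resolution. Write its
differential as $\partial=\partial'+\partial''$, where $\partial'$
comes from $\BB_A$, and $\partial''$ is $(-1)^i$ times the differential
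of $\BB_B$ in bidegree $(i,j)$.

The augmentations give maps of resolutions $P\to\BB_AM$ and
$P\to M\BB_B$. Hence $[f]M-M[g]$ is represented by
\[
 c=f\otimes1\otimes\epsilon-\epsilon\otimes1\otimes g:
 P_n\longrightarrow M .
\]
For $w=(a_1,\dots,a_i,m,b_1,\dots,b_j)$ put $\bar w=1\otimes w\otimes1$.
The rule $\tilde h(\bar w)=(-1)^jh(w)$ is a bijection from $R$-linear
maps $h:W_{k+1}\to M$ to bimodule maps $\tilde h:P_k\to M$.

Let $F=(f,h,g)$ be any triple with corners $f,g$, and write
$dF=(0,h',0)$. We claim that
\begin{equation}\label{eq:formula}
 \widetilde{h'}=\tilde h\,\partial+(-1)^{n+1}c .
\end{equation}
Take $w=(x_1,\dots,x_{n+1})$ as above, so that $i+j=n$ and $x_{i+1}=m$.
Then $\widetilde{h'}(\bar w)=\sum_{k=0}^{n+1}(-1)^{j+k}t_k$, where
\[
 t_0=x_1F(x_2,\dots,x_{n+1}),\qquad
 t_k=F(\dots,x_kx_{k+1},\dots),\qquad
 t_{n+1}=F(x_1,\dots,x_n)x_{n+1}
\]
and $1\leq k\leq n$ in the middle term. Split the sum after $k=i$.

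If $i>0$, the part with $k\leq i$ is $\tilde h\partial'(\bar w)$. If
$i=0$, then $\partial'\bar w=0$, and this part is the single term
$(-1)^nm\,g(b_1,\dots,b_n)=(-1)^{n+1}c(\bar w)$.

If $j>0$, the part with $k>i$ is
\[
 (-1)^{j-1}(-1)^i\sum_{l=0}^j(-1)^lt_{i+1+l}
 =\tilde h\partial''(\bar w).
\]
If $j=0$, then $\partial''\bar w=0$, and this part is the single term
$(-1)^{n+1}f(a_1,\dots,a_n)m=(-1)^{n+1}c(\bar w)$.

The cases $i=0$ and $j=0$ exclude each other, and $c(\bar w)=0$ when
$i,j>0$. This proves \eqref{eq:formula}. It follows that $h$ can be
chosen with $dF=0$ precisely when $c$ is a coboundary.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:operations}]
By Lemma~\ref{lem:join} there are cocycles $F_l=(f_l,h_l,g_l)$ of $T$.
Then $\Phi(F_1,\dots,F_s)$ is a cocycle. It is built from triples by
insertion, so it is a triple, and its corners are
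$\Phi(f_1,\dots,f_s)$ and $\Phi(g_1,\dots,g_s)$. The other implication
of Lemma~\ref{lem:join} gives the required equation. When $A=B=M$, the
equation $[f]M=M[g]$ says that $[f]=[g]$, which gives the last
assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Proposition~\ref{prop:cohomology} in the relative
convention, and part (3) is Proposition~\ref{prop:homology} in the two
conventions. Let $\Phi$ be an operation and let
$\alpha_1,\dots,\alpha_s$ be classes of $A$ of the prescribed degrees.
Since $\alpha_lM=M\phi(\alpha_l)$, Theorem~\ref{thm:operations} gives
\[
 \Phi(\alpha_1,\dots,\alpha_s)M
 =M\Phi\bigl(\phi(\alpha_1),\dots,\phi(\alpha_s)\bigr).
\]
These classes have positive degree, so the characterization in (1)
shows that $\phi$ commutes with $\Phi$. By Lemma~\ref{lem:examples},
this proves (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR}
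B.~Briggs and L.~Rubio y Degrassi, \emph{Stable invariance of the
restricted Lie algebra structure of Hochschild cohomology}, Pacific J.
Math. \textbf{321} (2022); arXiv:2006.13871.

\bibitem{CMRS}
C.~Cibils, E.~Marcos, M.~J. Redondo and A.~Solotar, \emph{Cohomology of
split algebras and of trivial extensions}, arXiv:math/0102194.

\bibitem{Ger}
M.~Gerstenhaber, \emph{The cohomology structure of an associative
ring}, Ann. of Math. (2) \textbf{78} (1963), 267--288.

\bibitem{GG}
J.~A. Guccione and J.~J. Guccione, \emph{Hochschild cohomology of
triangular matrix algebras}, arXiv:math/0104068.

\bibitem{Hoch}
G.~Hochschild, \emph{Relative homological algebra}, Trans. Amer. Math.
Soc. \textbf{82} (1956), 246--269.

\bibitem{Keller}
B.~Keller, \emph{Derived invariance of higher structures on the
Hochschild complex}, preprint, 2003.

\bibitem{Lin}
M.~Linckelmann, \emph{Transfer in Hochschild cohomology of blocks of
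finite groups}, Algebr. Represent. Theory \textbf{2} (1999), 107--135.

\bibitem{LiuXi}
Y.~Liu and C.~Xi, \emph{Constructions of stable equivalences of Morita
type for finite dimensional algebras II}, Math. Z. \textbf{251} (2005),
21--39.

\bibitem{Pan}
S.~Pan, \emph{Hochschild operations and other invariants of stable
equivalences of Morita type}, arXiv:2611.32253.

\bibitem{PanZhou}
S.~Pan and G.~Zhou, \emph{Stable equivalences of Morita type and stable
Hochschild cohomology rings}, Arch. Math. (Basel) \textbf{94} (2010),
511--518.

\bibitem{Sta}
J.~Stasheff, \emph{The intrinsic bracket on the deformation complex of
an associative algebra}, J. Pure Appl. Algebra \textbf{89} (1993),
231--235.

\bibitem{SA}
M.~Su\'arez-\'Alvarez, \emph{The Hilton--Eckmann argument for the
anti-commutativity of cup products}, Proc. Amer. Math. Soc.
\textbf{132} (2004), 2241--2246.

\bibitem{Xi}
C.~Xi, \emph{Stable equivalences of adjoint type}, Forum Math.
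\textbf{20} (2008), 81--97.

\bibitem{Zim}
A.~Zimmermann, \emph{Fine Hochschild invariants of derived categories
for symmetric algebras}, J. Algebra \textbf{308} (2007), 350--367.

\end{thebibliography}
\end{document}
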